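\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\Cs}{\mbox{${\rm C}^\ast$}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Sb}{\overline{\mathcal{S}}_{\mathcal{G}}(\alpha)}
\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\acts}{\curvearrowright}

\title[Minimal skew products]{Minimal skew products without amenability or connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 46L55, 54H15}
\keywords{Minimal actions; skew products; cocycles; Kirchberg algebras}

\begin{document}

\begin{abstract}
Let $\alpha$ be a minimal action of a countable group on an infinite compact metrizable space $Z$, and let a group $\G$ act minimally on a compact metrizable space $Y$.
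When $\G$ is path connected, we show that a generic limit of coboundaries gives a minimal skew product on $Z\times Y$.
This removes amenability and topological freeness from a theorem of Suzuki.
When $\G$ is only compactly generated and metrizable, we construct a minimal skew product over an almost one-to-one extension of $\alpha$.
Consequently, if the product of the Cantor set and $Y$ carries a minimal action of one finitely generated group, then it carries a free minimal action of every countably infinite group.
This applies to all homogeneous $Y$.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec:intro}
An action of a group $\Gamma$ on a compact space is minimal when the only closed invariant sets are the empty set and the whole space.
A basic problem of topological dynamics is to describe the spaces that carry a minimal, or a free minimal, action of a given group (see Section 1.6 of \cite{Di2}).
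Only special cases are understood, even for $\Gamma=\mathbb{Z}$ (see \cite{DSS}).
One of the few general sources of examples is the skew product construction.
It starts from a minimal system $\alpha\colon\Gamma\acts Z$ and an action $\G\acts Y$, and uses a $\G$-valued cocycle to extend $\alpha$ to $Z\times Y$.

Glasner and Weiss \cite{GW} proved that, for $\Gamma=\mathbb{Z}$, infinite $Z$, and a path connected group $\G$ acting minimally on $Y$, a generic limit of coboundaries gives a minimal skew product.
Versions for amenable groups were obtained by Nerurkar \cite{Ne} and Dirb\'ak \cite{Di1}.
Suzuki (Theorem 2.1 of \cite{Suz}) reached non-amenable groups: he proved the same conclusion for countable $\Gamma$, provided that $\alpha$ is amenable and topologically free.
His hypothesis forces $\Gamma$ to be exact, and it excludes every action of a non-amenable group that preserves a probability measure.
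His theorem, like that of Glasner and Weiss, also needs paths in $\G$.
So it says nothing about a discrete group $\G$, or about a fiber such as the pseudo-arc.

In this paper we remove both kinds of restriction.
In Section \ref{Sec:generic} we prove the generic statement for every minimal system that is not a single orbit, and for every second countable locally compact group $\Gamma$ (Theorem \ref{Thm:generic}).
Over a totally disconnected base we also dispense with paths: it suffices that each open subgroup of $\G$ act minimally on $Y$.
Proposition \ref{Prop:sharp} shows that these conditions are sharp.
In particular, any homogeneous continuum is the fiber of a minimal skew product over any minimal Cantor system.
The idea of building slowly varying transfer functions from the word metric, instead of from F\o lner sets, is due to Aaronson and Weiss \cite{AW}.
They used it to obtain topologically transitive Banach space valued cocycles for finitely generated groups, and left the case of general countable groups open.
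We combine this idea with the category argument of \cite{GW} and \cite{Suz}, and we settle their question along the way (Proposition \ref{Prop:AW}).

Section \ref{Sec:fiber} contains our main result, in which no connectedness is assumed at all.
Let $\Gamma$ be countable and let $\G$ be any compactly generated metrizable group.
We show that every infinite minimal metrizable $\Gamma$-system has an almost one-to-one extension with a $\G$-valued cocycle whose skew product with \emph{every} minimal $\G$-space is minimal (Theorem \ref{Thm:main}).
The extension of the base cannot be omitted (Example \ref{Exm:odo}).
For finitely generated $\Gamma$, this determines exactly which actions $\G\acts Y$ occur as fibers of minimal skew products (Corollary \ref{Cor:iff}).
Since $\G$ may be discrete, small perturbations are no longer available.
We use modifications of bounded size instead, and arrange that their jumps never pile up.
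The nested finite equivalence relations that make this possible are modeled on generic hyperfiniteness \cite{SWW} and on the toasts of descriptive combinatorics (see \cite{GJKS}).
For related constructions, see \cite{GKS} for cocycles defined modulo meager sets, and Theorem 2 of \cite{AW} for measurable cocycles of $\mathbb{Z}^d$ with increments in a generating set.

In Section \ref{Sec:Cantor} we return to the opening problem, for products $\Ca\times Y$ of the Cantor set with a compact metrizable space.
For these spaces the answer is the same for all infinite finitely generated groups.
Indeed, $\Ca\times Y$ has a minimal action of one of them if and only if it has a free minimal action of every countably infinite group.
This happens if and only if every countable non-amenable exact group has an amenable free minimal action on it whose crossed product is a Kirchberg algebra (Theorem \ref{Thm:Cantor}).
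For connected $Y$ we give a criterion in terms of the homeomorphism group of $Y$.
Actions with Kirchberg crossed products were constructed by R\o rdam and Sierakowski \cite{RS} when $Y$ is a point.
Suzuki \cite{Suz} constructed them when $Y$ is a countable product of connected closed manifolds and connected compact Hilbert cube manifolds.
Our theorem covers all homogeneous compact metrizable spaces, and many others.

\subsection*{Spaces of skew products}
All actions and cocycles are continuous, and all spaces are non-empty.
For a compact metrizable space $X$, we write $\Hm(X)$ for its homeomorphism group, which is Polish in the topology of uniform convergence.
For a second countable locally compact group $\Gamma$, let $\Hm(\Gamma,X)$ be the space of continuous homomorphisms $\Gamma\to\Hm(X)$.
It is completely metrizable in the topology of uniform convergence on compact sets.

Let $\alpha\colon\Gamma\acts Z$ be an action and let $\G$ be a topological group.
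A cocycle is a map $c\colon\Gamma\times Z\to\G$ with $c(st,z)=c(s,tz)c(t,z)$.
Its skew product with an action $\G\acts Y$ is the action
\[s(z,y)=(sz,c(s,z)y)\]
of $\Gamma$ on $Z\times Y$.
A continuous map $H\colon Z\to\G$ has the coboundary
\[\partial H(s,z):=H(sz)^{-1}H(z),\]
whose skew product we denote by $\beta^H$.
The skew product of the trivial cocycle is denoted by $\bar\alpha$.
Thus $\beta^H=\hat H^{-1}\bar\alpha\hat H$, where $\hat H(z,y):=(z,H(z)y)$.

Suppose that $Z$ and $Y$ are compact and metrizable.
Following \cite{Suz}, we write $\Sb$ for the closure of the set of all $\beta^H$ in $\Hm(\Gamma,Z\times Y)$.
Each of its members is the skew product of a cocycle with values in the closure of the image of $\G$ in $\Hm(Y)$.

\subsection*{Notation}
\begin{itemize}
\item The identity of a group is $e$. The path component of $e$ in $\G$ is $\G_0$.
\item The subgroup generated by a set $K$ is $\langle K\rangle$. A topological group is compactly generated if it equals $\langle K\rangle$ for some compact $K$.
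\item For an equivalence relation $R$, we write $R[x]$ for the class of $x$, and $R[B]$ for the union of the classes that meet $B$. A set $B$ is $R$-saturated if $R[B]=B$.
\item A factor map is almost one-to-one if the points that are alone in their fibers form a dense set.
\item The Cantor set is denoted by $\Ca$.
\end{itemize}

\section{Generic minimal skew products over arbitrary minimal systems}\label{Sec:generic}
In this section $\Gamma$ is a second countable locally compact group.
We prove the following theorem and then examine its hypotheses.
When $\Gamma$ is countable, the assumption that $Z$ is not a single orbit just means that $Z$ is infinite.
Hence case (a) contains Theorem 2.1 of \cite{Suz}.

\begin{Thm}\label{Thm:generic}
Let $\alpha\colon\Gamma\acts Z$ be a minimal action on a compact metrizable space that is not a single orbit.
Let $\G\acts Y$ be an action of a topological group on a compact metrizable space.
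Assume one of the following conditions.
\begin{enumerate}[\rm(a)]
\item The group $\G_0$ acts minimally on $Y$.
\item The space $Z$ is totally disconnected, and every open subgroup of $\G$ acts minimally on $Y$.
\end{enumerate}
Then the minimal members of $\Sb$ form a dense $G_\delta$ set.
More generally, for every subgroup $\Delta\leq\Gamma$ acting minimally on $Z$, the members whose restriction to $\Delta$ is minimal form a dense $G_\delta$ set.
\end{Thm}

The next lemma takes the place of amenability.
The function $\theta$ in its proof is a variant of McShane's formula for Lipschitz extensions \cite{McS}; compare Lemma 2 of \cite{AW}.
Call a subset $A$ of a $\Gamma$-space \emph{unbounded} if it is not contained in $FP$ for any compact $F\subset\Gamma$ and any finite set $P$ of points.
For discrete $\Gamma$, this means that $A$ is infinite.

\begin{Lem}\label{Lem:slow}
Let $\Gamma$ act on a metrizable space $Z$, let $z_0\in Z$, and let $A\subset Z$ be unbounded.
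Let $S\subset\Gamma$ be a compact symmetric set containing $e$.
Let $N$ be a symmetric neighborhood of $e$ in a topological group $\G$, and let $f_1,\ldots,f_m\in\G$.
Assume one of the following conditions.
\begin{enumerate}[\rm(a)]
\item All $f_i$ lie in $\G_0$.
\item The space $Z$ is compact and totally disconnected, and all $f_i$ lie in $\langle N\rangle$.
\end{enumerate}
Then there are $w_1,\ldots,w_m\in A$ and a continuous map $h\colon Z\to\G$, with range in a compact set, such that
\[h(z_0)=e,\qquad h(w_i)=f_i\quad(1\leq i\leq m),\qquad \partial h(S\times Z)\subset N.\]
\end{Lem}
\begin{proof}
For $L\in\mathbb{N}$, put $I=[0,L]$ in case (a) and $I=\{0,\ldots,L\}$ in case (b).
For a suitable $L$ there are a continuous map $\gamma\colon I\to\G$ and points $t_1,\ldots,t_m\in I$ such that
\[\gamma(0)=e,\qquad\gamma(t_i)=f_i,\qquad\gamma(t)^{-1}\gamma(t')\in N\ \text{ if }|t-t'|\leq1.\]
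In case (a), take a path from $e$ through all the $f_i$ and run through it slowly enough.
In case (b), write $f_1,f_1^{-1}f_2,\ldots,f_{m-1}^{-1}f_m$ as products of elements of $N$, concatenate these words, and take the partial products.

Put $w_0:=z_0$ and $t_0:=0$.
Choose successively $w_i\in A\setminus\bigcup_{j<i}S^{2L}w_j$.
The compact sets $S^Lw_0,\ldots,S^Lw_m$ are then pairwise disjoint.
So there is a continuous map $\varphi\colon Z\to I$ that equals $t_i$ on $S^Lw_i$ for each $i$.
Here we use the Tietze theorem in case (a), and a clopen partition in case (b).
With $S^0:=\{e\}$, define
\[\varphi_k(z):=\max_{g\in S^k}\varphi(gz),\qquad\theta(z):=\max_{0\leq k\leq L}\bigl(\varphi_k(z)-k\bigr).\]
Since $S^k$ is compact, these functions are continuous.
The values of $\theta$ lie in $I$, and $\theta(w_i)=t_i$.

Let $s\in S$ and $z\in Z$.
For $k<L$ we have
\[\varphi_k(sz)-k\leq\varphi_{k+1}(z)-k\leq\theta(z)+1.\]
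We also have $\varphi_L(sz)-L\leq0\leq\theta(z)$.
Hence $\theta(sz)\leq\theta(z)+1$.
As $S$ is symmetric, it follows that $|\theta(sz)-\theta(z)|\leq1$.
The map $h:=\gamma\circ\theta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:generic}]
Fix $z_0\in Z$.
For an open neighborhood $W$ of $z_0$ and a non-empty open set $V\subset Y$, put
\[\mathcal{E}(W,V):=\Bigl\{\beta\in\Sb:\{z_0\}\times Y\subset\bigcup_{g\in\Delta}\beta_g^{-1}(W\times V)\Bigr\}.\]
If $\beta$ belongs to this set, then $\{z_0\}\times Y$ is a finite union of compact sets, each mapped into $W\times V$ by some $\beta_g$ with $g\in\Delta$.
Hence $\mathcal{E}(W,V)$ is open.

Let $W$ run through a countable neighborhood base at $z_0$, and $V$ through a countable base of $Y$.
If $\beta|_\Delta$ is minimal, then $\beta$ lies in all the sets $\mathcal{E}(W,V)$.
Conversely, suppose that $\beta$ lies in all of them, and let $E\subset Z\times Y$ be non-empty, closed and $\Delta$-invariant.
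Since $\Delta$ acts minimally on $Z$, the set $E$ meets $\{z_0\}\times Y$.
It therefore meets every $W\times V$, so it contains $\{z_0\}\times Y$.
It then contains $\Delta z_0\times Y$, which is dense.
Thus $\beta|_\Delta$ is minimal.
By the Baire category theorem, it remains to prove that each $\mathcal{E}(W,V)$ is dense.

Let $H\colon Z\to\G$ be continuous and let $\mathcal{U}$ be a neighborhood of $\beta^H$.
For continuous $h\colon Z\to\G$, the pointwise product $hH$ satisfies $\beta^{hH}=\hat H^{-1}\beta^h\hat H$.
Conjugation by $\hat H$ and the homomorphism $\G\to\Hm(Y)$ are continuous.
So there are a compact symmetric set $S\subset\Gamma$ containing $e$, and a symmetric neighborhood $N$ of $e$ in $\G$, such that
\begin{equation}\label{eq:near}
\partial h(S\times Z)\subset N\quad\Longrightarrow\quad\beta^{hH}\in\mathcal{U}.
\end{equation}

The open set $\hat H(W\times V)$ meets $\{z_0\}\times Y$.
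Hence it contains $W'\times V'$ for some open neighborhood $W'\subset W$ of $z_0$ and some non-empty open set $V'\subset Y$.
This means that
\[H(w)^{-1}V'\subset V\quad\text{for all }w\in W'.\]
In case (a) the group $\G_0$ acts minimally on $Y$, and in case (b) the open subgroup $\langle N\rangle$ does.
Choose $f_1,\ldots,f_m$ in that group with $\bigcup_if_iV'=Y$.

The set $A:=W'\cap\Delta z_0$ is unbounded.
Indeed, an orbit with non-empty interior would be open, and hence equal to $Z$ by minimality.
So for compact $F\subset\Gamma$ and finite $P\subset Z$, the set $FP$ is closed and nowhere dense, whereas $A$ is dense in $W'$.
Lemma \ref{Lem:slow} now gives a map $h$ and points $w_i=g_iz_0\in W'$ with $g_i\in\Delta$.
By \eqref{eq:near}, we have $\beta^{hH}\in\mathcal{U}$.
Given $y\in Y$, choose $i$ with $H(z_0)y\in f_iV'$.
Then
\[\beta^{hH}_{g_i}(z_0,y)=\bigl(w_i,\,H(w_i)^{-1}f_i^{-1}H(z_0)y\bigr)\in W\times V.\]
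Therefore $\beta^{hH}\in\mathcal{U}\cap\mathcal{E}(W,V)$.
\end{proof}

We next show that the assumption on the base is necessary, and that (a) and (b) are the exact conditions in the two extreme cases.

\begin{Prop}\label{Prop:sharp}
Let $\alpha\colon\Gamma\acts Z$ and $\G\acts Y$ be actions on compact metrizable spaces.
\begin{enumerate}[\rm(1)]
\item If $Z$ is a single orbit and $Y$ is not a point, then no member of $\Sb$ is minimal.
\item If $Z$ is path connected and some member of $\Sb$ is minimal, then $\G_0$ acts minimally on $Y$.
\item Suppose that $\Gamma$ is compactly generated and that $\G$ is a subgroup of $\Hm(Y)$ with the relative topology.
If the minimal members are dense in $\Sb$, then every open subgroup of $\G$ acts minimally on $Y$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $\Lambda$ be the stabilizer of a point $z_0$.
Since $\Gamma$ is $\sigma$-compact, $\Gamma/\Lambda$ is homeomorphic to $Z$, and so is compact.
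Under each $\beta^H$, and hence under each member of $\Sb$, the group $\Lambda$ fixes $\{z_0\}\times Y$ pointwise.
So the orbit of $(z_0,y)$ is compact and meets this fiber in one point.

(2) Every coboundary takes its values in $\G_0$.
Thus if $M\subset Y$ is closed and $\G_0$-invariant, then every member of $\Sb$ preserves $Z\times M$.

(3) Let $\G_1$ be an open subgroup and let $M\subset Y$ be closed and $\G_1$-invariant.
Take an open neighborhood $N$ of $e$ in $\Hm(Y)$ with $N\cap\G\subset\G_1$.
Then $N\cap\overline{\G}$ lies in $\overline{\G_1}$, so its elements preserve $M$.
Let $S$ be a compact symmetric generating set of $\Gamma$.
The members of $\Sb$ whose cocycle maps $S\times Z$ into $N$ form a neighborhood of $\bar\alpha$, and they all preserve $Z\times M$.
One of them is minimal, so $M$ is empty or equal to $Y$.
\end{proof}

\begin{Exm}\label{Exm:hom}
Let $Y$ be a homogeneous compact metrizable space, that is, one on which $\Hm(Y)$ acts transitively.
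By the theorem of Effros \cite{Eff}, the map $\Hm(Y)\to Y$, $f\mapsto fy$, is open for each $y\in Y$.
So an open subgroup of $\Hm(Y)$ has open orbits, and it is transitive when $Y$ is connected.
By Theorem \ref{Thm:generic}(b), every minimal action of a countable group on $\Ca$ has a minimal skew product extension on $\Ca\times Y$, for every homogeneous continuum $Y$.

This applies to the pseudo-arc, which is homogeneous \cite{Bing}.
It contains no arc, so path connected groups can only act trivially on it.
The condition on the base matters here.
Over a minimal rotation of the circle, any continuous map from the base to $\Hm(Y)$ is constant.
Every homeomorphism of the pseudo-arc has a fixed point \cite{Ham}, so no skew product over the rotation is minimal.
\end{Exm}

We close the section with the question raised in Section 3 of \cite{AW}.
The following essential value condition, taken from that paper, is also used in the next section.

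\begin{Def}
Let $\Delta\leq\Gamma$.
A cocycle $c\colon\Gamma\times Z\to\G$ is \emph{$\Delta$-transitive at $z_0\in Z$} if, for every neighborhood $W$ of $z_0$, the set
\[\{c(g,z_0):g\in\Delta,\ gz_0\in W\}\]
is dense in $\G$.
\end{Def}
In that case the closure of the $\Delta$-orbit of $(z_0,e)$ in the skew product $Z\times\G$ contains $\{z_0\}\times\G$.
If $\Delta z_0$ is dense in $Z$, this orbit is therefore dense.
So the next result extends Theorem 1 of \cite{AW} from finitely generated groups to all countable groups, and from separable Banach spaces to path connected Polish groups.

\begin{Prop}\label{Prop:AW}
Let a countable group $\Gamma$ act on a metrizable space $Z$ without isolated points, and let $z_0$ have a dense orbit.
Let $\G$ be a path connected Polish group.
Then there is a cocycle $c\colon\Gamma\times Z\to\G$ that is $\Gamma$-transitive at $z_0$ and such that each $c(g,\cdot)$ has relatively compact range.
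\end{Prop}
\begin{proof}
Fix a bounded complete compatible metric $d$ on $\G$.
The space $\mathcal{C}$ of continuous maps $Z\to\G$ with relatively compact range is complete in the uniform metric.
The closure $\mathcal{B}$ of $\{\partial H:H\in\mathcal{C}\}$ in $\mathcal{C}^\Gamma$ is thus a Baire space, and it consists of cocycles.
Let $W$ be a neighborhood of $z_0$, and let $O\subset\G$ be non-empty and open.
The set of $c\in\mathcal{B}$ such that $gz_0\in W$ and $c(g,z_0)\in O$ for some $g$ is open.
It suffices to show that it is dense.

Let $H\in\mathcal{C}$ and $\epsilon>0$, and let $S\subset\Gamma$ be a finite symmetric set containing $e$.
By relative compactness, there is a symmetric neighborhood $N$ of $e$ with $d(a^{-1}ub,a^{-1}b)<\epsilon$ for all $a,b\in H(Z)$ and $u\in N$.
Choose $f\in\G$ with $H(z_0)^{-1}f^{-1}H(z_0)\in O$.
Shrink $W$ so that $H(w)^{-1}f^{-1}H(z_0)\in O$ for all $w\in W$.
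Apply Lemma \ref{Lem:slow} to $f$ and the infinite set $W\cap\Gamma z_0$, obtaining $h\in\mathcal{C}$ and $w_1=gz_0\in W$.
Then $\partial(hH)$ is within $\epsilon$ of $\partial H$ on $S\times Z$, and $\partial(hH)(g,z_0)\in O$.
\end{proof}

\section{Minimal skew products with arbitrary fibers}\label{Sec:fiber}
From now on $\Gamma$ is a countable discrete group.
This section is devoted to the following theorem.

\begin{Thm}\label{Thm:main}
Let $\alpha\colon\Gamma\acts Z$ be a minimal action on an infinite compact metrizable space.
Let $\G$ be a compactly generated metrizable group.
Then there are a minimal action of $\Gamma$ on a Cantor set $\tilde Z$, an almost one-to-one factor map $\pi\colon\tilde Z\to Z$, and a cocycle $\tilde c\colon\Gamma\times\tilde Z\to\G$ with the following property.
For every minimal action $\G\acts Y$ on a compact Hausdorff space, the skew product on $\tilde Z\times Y$ is minimal.

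Moreover, given a countable family $\mathcal{D}$ of subgroups of $\Gamma$, each acting minimally on $Z$, we can arrange that every $\Delta\in\mathcal{D}$ acts minimally on all these skew products.
\end{Thm}

We first construct the cocycle over one orbit of $\alpha$, and then obtain $\tilde Z$ as a compactification of that orbit.
Throughout the proof we assume that $\Gamma\in\mathcal{D}$.
We fix a compact symmetric generating set $K$ of $\G$ containing $e$.
Note that $\G$ is separable, being $\sigma$-compact and metrizable.

\subsection{Bounded cocycles over a single orbit}
For each $g\in\Gamma$, the boundary of the fixed point set of $g$ is closed and nowhere dense in $Z$.
The union of these boundaries is invariant and meager.
Choose $z_0$ outside it, and give $\Omega:=\Gamma z_0$ the topology inherited from $Z$.
Then $\{x\in\Omega:gx=x\}$ is clopen in $\Omega$ for every $g$.
Being countable and metrizable, $\Omega$ has a base of clopen sets.
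Since $Z$ is infinite and minimal, it has no isolated points.
So for each $\Delta\in\mathcal{D}$, every neighborhood of $z_0$ contains infinitely many points of $\Delta z_0$.

\begin{Def}
An equivalence relation $R$ on $\Omega$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[(R1)]
\item There is a finite set $F\subset\Gamma$ with $R[x]\subset Fx$ for all $x\in\Omega$.
\item For every $g\in\Gamma$, the set $\{x\in\Omega:gx\in R[x]\}$ is clopen in $\Omega$.
\end{enumerate}
\end{Def}
By the choice of $z_0$, equality is admissible.
If $R$ is admissible and $g,g'\in\Gamma$, then each of the conditions
\begin{equation}\label{eq:clopen}
gx=g'x,\qquad gx\in R[g'x]
\end{equation}
defines a clopen set of points $x\in\Omega$.

The next lemma is the inductive step.
It produces a map that passes from a prescribed value to $e$ by steps in $K$, without jumping inside any class of the given relation.

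\begin{Lem}\label{Lem:step}
Let $R$ be admissible, and let $S\subset\Gamma$ be a finite symmetric set containing $e$.
Let $f\in\G$, and let $A\subset\Omega$ be infinite.
Then there are an admissible relation $R'\supset R$, a locally constant map $h\colon\Omega\to\G$ with finite range, and a point $w\in A$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item The map $h$ is constant on each $R$-class.
\item We have $h(sx)^{-1}h(x)\in K$ for all $s\in S$ and $x\in\Omega$.
\item If $h(x)\neq e$, then $Sx\subset R'[x]$.
\item We have $h(z_0)=f$, $h(w)=e$, and $Sz_0\cup\{w\}\subset R'[z_0]$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $L\geq1$ and $\gamma_0,\ldots,\gamma_L\in\G$ with $\gamma_0=f$, $\gamma_L=e$, and $\gamma_{j+1}^{-1}\gamma_j\in K$ for $j<L$.
Define an increasing sequence of finite $R$-saturated sets by
\[B_0:=R[z_0],\qquad B_{j+1}:=R[SB_j]\quad(0\leq j<L).\]
Pick $w\in A\setminus B_L$, and put $B_{L+1}:=B_L\cup R[w]$.
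Choose $T\subset\Gamma$ containing $e$ such that $t\mapsto tz_0$ is a bijection from $T$ onto $B_{L+1}$.
Put $T_j:=\{t\in T:tz_0\in B_j\}$, so that $T_{L+1}=T$.

Consider the following property of a point $x\in\Omega$:
\begin{equation}\label{eq:shape}
\begin{gathered}
T_jx\text{ is $R$-saturated for }0\leq j\leq L+1,\\
ST_jx\subset T_{j+1}x\text{ for }0\leq j<L.
\end{gathered}
\end{equation}
It holds at $z_0$.
With $F$ as in (R1), the set $T_jx$ is $R$-saturated if and only if, for all $u\in F$ and $t\in T_j$, the condition $utx\in R[tx]$ implies that $utx=t'x$ for some $t'\in T_j$.
Thus \eqref{eq:shape} is a finite Boolean combination of conditions of the form \eqref{eq:clopen}, and it holds on a neighborhood of $z_0$.
Choose a clopen neighborhood $O$ of $z_0$ on which it holds, so small that the sets $tO$, $t\in T$, are pairwise disjoint.

The sets $Tx$, $x\in O$, are $R$-saturated and partition the clopen set $TO$.
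Let $R'$ be the equivalence relation whose classes are these sets together with the $R$-classes outside $TO$.
Then $R'\supset R$, and (R1) holds for $R'$ with the set $F\cup TT^{-1}$.
For $x\notin TO$, the condition $gx\in R'[x]$ means $gx\in R[x]$.
For $x\in tO$ with $t\in T$, it means $gx\in Tt^{-1}x$.
Both conditions are clopen, so $R'$ is admissible.

Let $\ell(x)$ be the least $j<L$ with $x\in T_jO$, and put $\ell(x):=L$ if there is no such $j$.
Each $T_jO$ is clopen and $R$-saturated.
So $\ell$ is locally constant, and constant on $R$-classes.
By \eqref{eq:shape}, we have $\ell(sx)\leq\ell(x)+1$ for $s\in S$.
The symmetry of $S$ then gives $|\ell(sx)-\ell(x)|\leq1$.
Hence $h(x):=\gamma_{\ell(x)}$ satisfies (i) and (ii).

If $h(x)\neq e$, then $x\in T_{L-1}x'$ for some $x'\in O$.
So $Sx\subset T_Lx'\subset R'[x]$, which proves (iii).
Finally, $\ell(z_0)=0$.
Also $w=tz_0$ for some $t\in T\setminus T_L$, so $w\notin T_LO$ and $\ell(w)=L$.
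Since $R'[z_0]=B_{L+1}$, we obtain (iv).
\end{proof}

\begin{Prop}\label{Prop:orbit}
There is a cocycle $c\colon\Gamma\times\Omega\to\G$ such that
\begin{enumerate}[\rm(1)]
\item each $c(g,\cdot)$ is locally constant, with range in a compact set $K_g\subset\G$;
\item $c$ is $\Delta$-transitive at $z_0$ for every $\Delta\in\mathcal{D}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $S_1\subset S_2\subset\cdots$ be finite symmetric sets containing $e$, with union $\Gamma$.
Fix a countable neighborhood base at $z_0$ in $\Omega$ and a countable dense subset of $\G$.
Let $(\Delta_n,W_n,f_n)_{n\geq1}$ list all triples consisting of a member of $\mathcal{D}$, a member of this base, and a member of this dense set.

We construct admissible relations $R_0\subset R_1\subset\cdots$ and locally constant maps $H_n\colon\Omega\to\G$ with finite range.
Let $R_0$ be equality and let $H_0\equiv e$.
Given $R_{n-1}$ and $H_{n-1}$, put $a_n:=H_{n-1}(z_0)$.
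The set
\[A_n:=\{x\in W_n\cap\Delta_nz_0:H_{n-1}(x)=a_n\}\]
is infinite.
Apply Lemma \ref{Lem:step} to $R_{n-1}$, $S_n$, $a_nf_na_n^{-1}$ and $A_n$, and call the resulting data $R_n$, $h_n$ and $w_n$.
Put $H_n:=h_nH_{n-1}$ and $c_n:=\partial H_n$.
Then
\begin{equation}\label{eq:rec}
c_n(g,x)=H_{n-1}(gx)^{-1}\bigl(h_n(gx)^{-1}h_n(x)\bigr)H_{n-1}(x).
\end{equation}
For $k>n$, the map $h_k$ is constant on $R_n$-classes by (i).
Therefore
\begin{equation}\label{eq:freeze}
gx\in R_n[x]\quad\Longrightarrow\quad c_k(g,x)=c_n(g,x)\ \text{ for all }k\geq n.
\end{equation}

Fix $g\in\Gamma$, choose $m$ with $g\in S_m$, and define the compact set
\[K_g:=H_m(\Omega)^{-1}K\,H_m(\Omega).\]
We claim that, for every $x\in\Omega$, the sequence $(c_n(g,x))_n$ is eventually constant with final value in $K_g$.
If $h_n(x)=h_n(gx)=e$ for all $n>m$, then it is constant from $m$ on, and $c_m(g,x)\in K_g$.
Otherwise, let $n>m$ be the first index for which $h_n(x)\neq e$ or $h_n(gx)\neq e$.
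Since $g,g^{-1}\in S_n$, property (iii) gives $gx\in R_n[x]$ in either case.
By \eqref{eq:freeze}, the sequence is constant from $n$ on.
By the choice of $n$, the maps $H_{n-1}$ and $H_m$ agree at $x$ and at $gx$.
So \eqref{eq:rec} and (ii) give $c_n(g,x)\in K_g$.
This proves the claim.

Let $c(g,x)$ be the final value.
The cocycle identity passes from the $c_n$ to $c$.
To see that $c(g,\cdot)$ is locally constant at $x$, note that $S_nz_0\subset R_n[z_0]$ by (iv).
Thus $x$ and $gx$ both lie in $R_n[z_0]$ for some $n$.
By (R2) and \eqref{eq:freeze}, the map $c(g,\cdot)$ agrees with the locally constant map $c_n(g,\cdot)$ near $x$.
This proves (1).

For (2), write $w_n=g_nz_0$ with $g_n\in\Delta_n$.
We have $w_n\in W_n\cap R_n[z_0]$.
By \eqref{eq:freeze}, \eqref{eq:rec} and (iv),
\[c(g_n,z_0)=c_n(g_n,z_0)=a_n^{-1}(a_nf_na_n^{-1})a_n=f_n.\]
Since every triple occurs in the list, (2) follows.
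\end{proof}

\subsection{Compactification and minimality}
Transitivity at a single point controls all skew products at once.

\begin{Lem}\label{Lem:trans}
Let $\Gamma$ act on a compact space $Z'$, and let $\Delta\leq\Gamma$ act minimally.
Let $c\colon\Gamma\times Z'\to\G$ be a cocycle that is $\Delta$-transitive at a point $z'$.
Let $\G$ act on a compact Hausdorff space $Y$.
Then every non-empty closed $\Delta$-invariant subset $E$ of the skew product contains $Z'\times M$ for some non-empty closed $\G$-invariant set $M\subset Y$.
\end{Lem}
\begin{proof}
The set $E$ projects onto $Z'$, so the closed set $M:=\{y:(z',y)\in E\}$ is non-empty.
Given $f\in\G$, take a net $(g_\lambda)$ in $\Delta$ with $g_\lambda z'\to z'$ and $c(g_\lambda,z')\to f$.
For $y\in M$, the points $g_\lambda(z',y)$ lie in $E$ and converge to $(z',fy)$.
Hence $M$ is $\G$-invariant.
It follows that $E$ contains $\Delta z'\times M$, which is dense in $Z'\times M$.
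\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $c$ be given by Proposition \ref{Prop:orbit}.
Let $\Phi$ consist of the inclusion $\Omega\to Z$ and the maps $c(g,\cdot)\colon\Omega\to K_g$ for $g\in\Gamma$.
This is a countable family of continuous maps into compact metrizable spaces.
For each $\varphi\in\Phi$, choose a countable base of its target consisting of open sets whose boundaries miss the countable set $\varphi(\Omega)$.
Metric balls of suitable radii will do.
The preimages of these basic sets are clopen in $\Omega$.
Let $\mathcal{A}$ be the countable family of all $\Gamma$-translates of all these preimages.
Define
\[j\colon\Omega\to\{0,1\}^{\mathcal{A}},\qquad j(x):=(1_B(x))_{B\in\mathcal{A}},\]
and let $\tilde Z$ be the closure of $j(\Omega)$.
The map $j$ is continuous, and it is equivariant for the action $(g\xi)(B)=\xi(g^{-1}B)$.
So $\Gamma$ acts on the totally disconnected compact metrizable space $\tilde Z$.

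Let $\varphi\in\Phi$, and suppose that $(j(x_k))_k$ converges.
Then $(\varphi(x_k))_k$ converges too.
Otherwise it would have two cluster points, and some basic set $U$ would contain the first while its closure missed the second.
The coordinate of $j(x_k)$ at $\varphi^{-1}(U)$ would then not converge.
By interleaving sequences, we see that the closure of $\{(j(x),\varphi(x)):x\in\Omega\}$ is the graph of a map $\tilde\varphi$ on $\tilde Z$.
This map is continuous by compactness, and $\tilde\varphi\circ j=\varphi$.

In this way the inclusion gives a map $\pi\colon\tilde Z\to Z$, and $c$ gives a map $\tilde c\colon\Gamma\times\tilde Z\to\G$.
By the density of $j(\Omega)$, the map $\pi$ is equivariant and $\tilde c$ is a cocycle.
Since $\Omega$ is dense in $Z$, the map $\pi$ is onto.

Let $x\in\Omega$ and $\xi\in\pi^{-1}(x)$.
Choose $x_k\in\Omega$ with $j(x_k)\to\xi$.
Then $x_k=\pi(j(x_k))\to x$, and the continuity of $j$ gives $\xi=j(x)$.
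Thus $\pi^{-1}(x)=\{j(x)\}$, and $\pi$ is almost one-to-one.

Let $\Delta\in\mathcal{D}$.
A non-empty closed $\Delta$-invariant subset of $\tilde Z$ is mapped onto $Z$ by $\pi$.
It therefore contains $j(\Omega)$ and equals $\tilde Z$.
So $\Delta$ acts minimally on $\tilde Z$.
In particular the infinite space $\tilde Z$ has no isolated points, and it is a Cantor set.
Since $j$ is continuous and $c$ is $\Delta$-transitive at $z_0$, the cocycle $\tilde c$ is $\Delta$-transitive at $j(z_0)$.
Lemma \ref{Lem:trans} completes the proof.
\end{proof}

\begin{Cor}\label{Cor:iff}
Let $\Gamma$ be finitely generated, and let $\alpha$ be a minimal action of $\Gamma$ on an infinite compact metrizable space.
Let $Y$ be compact and metrizable, and let $\G$ be any subgroup of $\Hm(Y)$, with the relative topology.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Some compact $\Gamma$-space has a $\G$-valued cocycle whose skew product with $Y$ is minimal.
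\item Some almost one-to-one extension of $\alpha$ has such a cocycle.
\item Some compactly generated subgroup of $\G$ acts minimally on $Y$.
\end{enumerate}
\end{Cor}
\begin{proof}
Theorem \ref{Thm:main} shows that (3) implies (2), and (2) clearly implies (1).
Let $c\colon\Gamma\times Z'\to\G$ be as in (1), and let $S$ be a finite generating set of $\Gamma$.
All values of $c$ lie in the subgroup generated by the compact set $c(S\times Z')$.
If $M\subset Y$ is closed and invariant under this subgroup, then $Z'\times M$ is invariant under the skew product.
This gives (3).
\end{proof}

For groups that are not finitely generated, (3) still implies (2), but we do not determine the exact condition.

\begin{Exm}\label{Exm:odo}
In Theorem \ref{Thm:main} one cannot always take $\tilde Z=Z$, even when $Z$ is a Cantor set.
Let $\Gamma=\mathbb{Z}$ act on the $2$-adic integers $\mathbb{Z}_2$ by translation.
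Let $\G$ be the discrete free group $\mathbb{F}_2$, acting on its boundary $Y$.
For any cocycle $c$, the map $c(1,\cdot)$ is constant on the cosets of $2^n\mathbb{Z}_2$ for some $n$.
Hence $c(2^n,\cdot)$ has a constant value $f$ on $2^n\mathbb{Z}_2$.
Let $y\in Y$ be a fixed point of $f$.
The set $2^n\mathbb{Z}_2\times\{y\}$ has only $2^n$ translates under the skew product, and their union is a proper closed invariant set.
\end{Exm}

\section{Minimal dynamical systems on products with the Cantor set}\label{Sec:Cantor}
The base in Theorem \ref{Thm:main} is always a Cantor set, and $\Ca\times\Ca$ is homeomorphic to $\Ca$.
This lets us transfer minimal actions from one group to another.
A Kirchberg algebra is a simple, separable, nuclear, purely infinite \Cs-algebra.
For exact groups and amenable actions we refer to \cite{BO}.

\begin{Thm}\label{Thm:Cantor}
For a compact metrizable space $Y$, the following are equivalent.
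\begin{enumerate}[\rm(1)]
\item The space $\Ca\times Y$ has a minimal homeomorphism.
\item Some compactly generated subgroup of $\Hm(\Ca\times Y)$ acts minimally.
\item Every countably infinite group has a free minimal action on $\Ca\times Y$.
\item Every countable non-amenable exact group has an amenable free minimal action on $\Ca\times Y$ whose crossed product is a Kirchberg algebra in the UCT class.
\end{enumerate}
They follow from the next condition, and are equivalent to it when $Y$ is connected.
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{4}
\item Some compactly generated subgroup of $\Hm(Y)$ acts minimally on $Y$.
\end{enumerate}
Condition {\rm(5)} holds for every homogeneous $Y$.
\end{Thm}

We use three known results.
\begin{enumerate}[(A)]
\item Every countably infinite group acts freely on $\Ca$ \cite{HM}.
\item Every countable non-amenable exact group has an amenable free minimal action on $\Ca$ whose crossed product is a Kirchberg algebra (Theorem 6.11 of \cite{RS}).
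\item If a free minimal action on a compact space has a purely infinite reduced crossed product, then so does each of its minimal extensions (Appendix A of \cite{Suz2}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm:Cantor}]
Assume (2) or (5).
In either case, a compactly generated metrizable group acts minimally on a compact space $Y'$ such that $\Ca\times Y'$ is homeomorphic to $\Ca\times Y$.
By Theorem \ref{Thm:main}, every minimal action of a countable group on an infinite compact metrizable space then has a minimal extension on $\Ca\times Y$.
Extensions of free actions are free, and extensions of amenable actions are amenable.
Starting from a minimal subsystem of the action in (A), we obtain (3).
Starting from the action in (B), we obtain an amenable free minimal action.
Its crossed product is separable, simple \cite{AS}, nuclear \cite{BO}, and in the UCT class \cite{Tu}.
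It is purely infinite by (C).
This proves (4).

Taking $\Gamma=\mathbb{Z}$ shows that (3) implies (1), and (1) clearly implies (2).
Taking $\Gamma=\mathbb{F}_2$ shows that (4) implies (2).
Hence (1)--(4) are equivalent, and they follow from (5).

Suppose that $Y$ is connected and that $\psi$ is a minimal homeomorphism of $\Ca\times Y$.
It permutes the components $\{x\}\times Y$.
So it has the form $\psi(x,y)=(\sigma(x),\psi_x(y))$, where $x\mapsto\psi_x$ is a continuous map from $\Ca$ to $\Hm(Y)$.
If a closed set $M\subset Y$ is invariant under the group generated by the compact set $\{\psi_x:x\in\Ca\}$, then $\Ca\times M$ is $\psi$-invariant.
Thus (5) holds.

Finally, let $Y$ be homogeneous, and fix $y_0\in Y$.
As in Example \ref{Exm:hom}, the map $q\colon\Hm(Y)\to Y$, $q(f)=fy_0$, is a continuous open surjection.
We recall the standard argument that some compact set is mapped onto $Y$.
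Fix a complete compatible metric on $\Hm(Y)$ and put $U_0:=\Hm(Y)$.
Suppose that $U_{n-1}$ is open with $q(U_{n-1})=Y$.
The images of the open subsets of $U_{n-1}$ of diameter less than $1/n$ form an open cover of $Y$.
So some finite union $U_n$ of such sets satisfies $q(U_n)=Y$.
The set $K:=\bigcap_n\overline{U_n}$ is closed and totally bounded, hence compact.
Given $y\in Y$, choose $f_n\in U_n$ with $q(f_n)=y$.
This sequence is totally bounded, so it has a cluster point, which lies in $K\cap q^{-1}(y)$.
Therefore $\langle K\rangle$ acts transitively on $Y$, and (5) holds.
\end{proof}

\begin{Exm}
Besides homogeneous spaces such as the pseudo-arc and the Menger curve, condition (5) holds for the boundary of every non-elementary hyperbolic group.
This includes the Sierpi\'nski carpet, which is not homogeneous.
It fails for $[0,1]$, since every homeomorphism preserves the set of endpoints.
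\end{Exm}

\begin{Rem}
The class of spaces $Y$ satisfying (1)--(4) is closed under countable products.
Indeed, let $K_n\ni e$ be a compact set generating a group that acts minimally on $\Ca\times Y_n$.
Then the compact set $\prod_nK_n$ generates a group that acts minimally on $\prod_n(\Ca\times Y_n)\cong\Ca\times\prod_nY_n$.
The Cantor factor is essential here: there is a continuum with a minimal homeomorphism whose square has none \cite{BCO}.
\end{Rem}

\begin{Rem}
Bernshteyn and Frisch \cite{BF} proved that, for any countable family of infinite subgroups of a countable group $\Gamma$, there is a free subshift of $\{0,1\}^\Gamma$ on which each of them acts minimally.
Use such a subshift as the base, together with the last assertion of Theorem \ref{Thm:main}.
The action in (3) can then be chosen so that every infinite finitely generated subgroup acts minimally.
In particular, every element of infinite order acts as a minimal homeomorphism of $\Ca\times Y$.
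\end{Rem}

\end{document}
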